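\documentclass[12pt,fleqn,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\al}{\alpha}
\newcommand{\w}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ze}{\zeta}
\newcommand{\ep}{\varepsilon}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}\medskip}

\begin{document}
\title{Optimal conditioning of large Hankel and Vandermonde matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, for large $N$, the least condition number of a real positive
definite Hankel matrix of order $N+1$. It is asymptotic to
$2^{-2/3}e{\cal A}^{-12}\ga^{N+1}N^{-1/2}$, where $\ga=e^{4G/\pi}$, and $G$
and ${\cal A}$ are the constants of Catalan and Glaisher. The bounds of
Beckermann left a factor of order $N$ undetermined. The same question is then
answered for Vandermonde matrices with real nodes, in the spectral norm and in
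the maximum row sum norm. In the second case, a problem posed by Gautschi in
1975, the minimum is asymptotic to $cN^{-\sqrt2/4}(1+\sqrt2)^N$ with an
explicit constant $c\approx0.67$, and symmetric nodes are shown to be
asymptotically optimal. The method is that used by Szeg\H{o}, and by Chen and
Lawrence, for the smallest eigenvalue belonging to a fixed weight. Here the
weight is the unknown.
\end{abstract}

\head{1. Introduction.}

Moment problems, Gaussian quadrature and least squares fitting by polynomials
all lead to the Hankel matrix of a positive measure $\mu$ on the real line,
\[
H_{jk}:=\mu_{j+k},\quad 0\le j,k\le N,\qquad \mu_k:=\int x^k\,d\mu(x).
\tag{1.1}
\]
Every real positive definite Hankel matrix has this form, and $\mu$ may be
taken to have $N+1$ atoms \cite{Ak}. Let $\la_N$ and $\La_N$ be its smallest
and largest eigenvalues. If $\mu$ consists of unit masses at distinct real
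nodes $x_0,\dots,x_N$, then $H=VV^T$, where $V_{kj}:=x_j^k$ is the Vandermonde
matrix. We ask how well conditioned these matrices can be, that is, we seek
\[
\Ga_N:=\inf_H\frac{\La_N}{\la_N},\qquad
\Ga_N^{(r)}:=\inf_{x_0,\dots,x_N}\kappa_r(V),\qquad
\kappa_r(V):=\|V\|_r\|V^{-1}\|_r. \tag{1.2}
\]
Here $r=2$ denotes the spectral norm and $r=\infty$ the maximum row sum norm.

For a fixed weight the behaviour of $\la_N$ is well understood. Szeg\H{o}
\cite{Sz} treated the classical weights, Widom and Wilf \cite{WW} the
Szeg\H{o} class on a finite interval, and Chen and Lawrence \cite{CL} the
weights $\exp(-x^\beta)$ on the half line. In (1.2) the measure may change with
$N$, so these results do not apply. Tyrtyshnikov \cite{Ty} showed that $\Ga_N$
grows exponentially, and Beckermann \cite{Be} found the rate: for $N\ge2$,
\[
\frac{\ga^N}{16(N+1)}\le\Ga_N\le\frac{\ga^{N+1}}2,\qquad
\ga:=e^{4G/\pi}\approx3.210, \tag{1.3}
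\]
where $G$ is Catalan's constant. His lower bound is the one in current use;
see for example \cite{Ab}.

The problem of finding $\Ga_N^{(\infty)}$ is due to Gautschi \cite{Ga2}, who
computed optimal symmetric nodes for small $N$. Exponential lower bounds for
symmetric nodes were given in \cite{GI}. Put
\[
\rho:=1+\sqrt2,\qquad q:=1/\rho=\sqrt2-1.
\]
Beckermann \cite{Be} and Li \cite{Li} showed that $\Ga_N^{(r)}/\rho^N$ lies
between two powers of $N$. For recent work on nodes on the unit circle see
\cite{SU}. To our knowledge no asymptotic formula has been proved for any of
the three quantities in (1.2).

We shall prove that\footnote{We write $a_N\simeq b_N$ when $a_N/b_N\to1$ as
$N\to\infty$. The letters $c$ and $C$ denote positive constants independent of
$N$.}
\begin{align}
\Ga_N&\simeq 2^{-2/3}e\,{\cal A}^{-12}\,\frac{\ga^{N+1}}{\sqrt N},\tag{1.4}\\
\Ga_N^{(2)}&\simeq 2^{-17/8}\pi^{-1/2}
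\Big(\min_{s\in\mathbb R}e^{-\sqrt2 s}\|K_s\|\Big)^{1/2}\rho^{N+1},\tag{1.5}\\
\Ga_N^{(\infty)}&\simeq\frac{\rho^N}{\sqrt2}\Big(\frac2{\pi N}\Big)^{\sqrt2/4}
\exp\left[\frac{\sqrt2}\pi\int_{-1}^1\ln\Big(\frac{1+|x|}{1+x^2}\Big)
\frac{dx}{(1+x^2)\sqrt{1-x^2}}\right].\tag{1.6}
\end{align}
Here ${\cal A}=1.28242\ldots$ is Glaisher's constant, and $K_s$ is the
Hilbert--Schmidt operator on $L^2(0,1)$ with kernel $e^{s(x+y)}/\sqrt{x+y}$.
The Gram matrices of Krylov matrices $(v,Mv,\dots,M^Nv)$ of full rank, with $M$
Hermitian, are exactly the positive definite Hankel matrices. The same is true
of real Vandermonde matrices with a scale factor attached to each node. So the
least spectral condition number in either class is $\Ga_N^{1/2}$, and (1.4)
settles these cases too.

Let $dm=d\theta/2\pi$ on the circle $z=e^{i\theta}$. For a polynomial $p$ of
degree at most $N$, the sum of the squared moduli of its coefficients is
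$\|p\|^2:=\int|p|^2dm$. Hence $\la_N$ and $\La_N$ are the best constants in
\[
\la_N\|p\|^2\le\int|p|^2d\mu\le\La_N\|p\|^2, \tag{1.7}
\]
and both are attained by real polynomials. Expand a real $p$ with
$\int p^2d\mu=1$ in a real orthonormal basis $P_0,\dots,P_N$ for $\mu$. The
largest possible value of $|p(z)|^2$ is the larger eigenvalue of the Gram
matrix of the vectors $({\rm Re}\,P_j(z))$ and $({\rm Im}\,P_j(z))$, namely
\[
k_N(z):=\frac12\sum_{j=0}^N|P_j(z)|^2+\frac12\Big|\sum_{j=0}^NP_j(z)^2\Big|.
\tag{1.8}
\]
Since $|p|^2\le(N+1)\|p\|^2$ on the circle, arcs of length $O(N^{-2})$ may be
discarded, and therefore
\[
\frac1{\la_N}\le\big(1+O(N^{-1})\big)\int_{|\sin\theta|\ge N^{-2}}k_N\,dm.
\tag{1.9}
\]
The idea we take from \cite{Sz,CL} is that a bound of this kind is
asymptotically exact, because the integral is concentrated on short arcs and
can be evaluated by Laplace's method. In \cite{CL} there is one arc, at $z=-1$.
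Here there are two, at $z=\pm i$, which is why (1.8) replaces the sum
$\sum|P_j|^2$ used there.

In section 2 we find an asymptotically optimal weight and prove (1.4). In
section 3 we turn to unit masses. We attach to a set of nodes two numbers
$s_\pm$, which control both the growth of polynomials bounded at the nodes and
the size of the high moments. Formula (1.5) is deduced from this in section 4,
and (1.6) in section 5. Section 6 gives some numerical values.

\head{2. An arbitrary weight.}

For $z=e^{i\theta}$, $0<\theta<\pi$, the harmonic measure of the upper half
plane is
\[
d\w_z(x)=\frac{\sin\theta\,dx}{\pi(1-2x\cos\theta+x^2)}.
\]
It is invariant under $x\to1/x$, and on $(-1,1)$ its density is
$\pi^{-1}\sum_{k\ge1}x^{k-1}\sin k\theta$. Thus
\[
g(\theta):=\int\ln^+|x|\,d\w_z=\frac2\pi\sum_{k\ {\rm odd}}
\frac{\sin k\theta}{k^2},\qquad g'(\theta)=\frac1\pi\ln\cot\frac\theta2.
\]
The only maximum is $g(\pi/2)=2G/\pi$, and $g''(\pi/2)=-1/\pi$. By Laplace's
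method, for any fixed interval $I\subset(0,\pi)$ about $\pi/2$,
\[
\int_Ie^{2Ng(\theta)}\frac{d\theta}{2\pi}\simeq\frac{\ga^N}{2\sqrt N}.
\tag{2.1}
\]
The weight $\max(1,|x|)^{-2N}$ and its connection with $\ga$ come from
\cite{Be}. Our task is to find the best factor by which to multiply it.

Let $d\sigma:=2d\w_i=2dx/(\pi(1+x^2))$ on $(-1,1)$. This is a probability
measure. Sweeping it onto the unit circle gives the density
\[
b(\phi):=\int_{-1}^1\frac{(1-x^2)\,d\sigma(x)}{1-2x\cos\phi+x^2}
=\frac1\pi\int_{-1}^1\frac{dy}{1-y\cos\phi}
=\frac{2\,{\rm artanh}(\cos\phi)}{\pi\cos\phi},
\]
where $y=2x/(1+x^2)$. Note that $\int b\,dm=1$ and $b\ge2/\pi$, and that
$b\to\infty$ as $\phi\to0,\pi$. Let $f$ be the outer function in the disc with
$|f(e^{i\phi})|^2=b(\phi)$ and $f(0)>0$. Then $\|f\|=1$, $f$ is positive on
$(-1,1)$, and
\[
2/\pi\le f(x)^2\le(1-x^2)^{-1},\qquad f(x)\to\infty\ \hbox{ as }x\to\pm1.
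\tag{2.2}
\]
The Poisson formula for $\ln|f|$ and the subharmonicity of $|p/f|^2$ give
\[
M:=\int\ln f^2\,d\sigma=\int b\ln b\,dm,\qquad
\int\frac{|p|^2}{f^2}\,d\sigma\le\|p\|^2 \tag{2.3}
\]
for every polynomial $p$.

We first bound $\La_N/\la_N$ from below, for every $H$. Fix a real polynomial
$f_0$ without zeros on $[-1,1]$, and let $N\ge\deg f_0$. The polynomial
\[
Q(x):=f_0(x)^2+\big(x^Nf_0(1/x)\big)^2
\]
is positive on the real line. So $Q=|E_0|^2$ there, where $E_0$ is a polynomial
of degree $N$ with its zeros in the lower half plane. Applying (1.7) to both
representations of $Q$,
\[
\la_N\|E_0\|^2\le\int Q\,d\mu\le2\La_N\|f_0\|^2.
\]
Keep only the first term of $Q$ for $|x|<1$ and only the second for $|x|>1$.
Then
\[
\ln|E_0(z)|^2=\int\ln Q\,d\w_z\ge2Ng(\theta)+2\int_{-1}^1\ln f_0^2\,d\w_z .
\]
It follows from (2.1) that
\[
\liminf_{N\to\infty}\sqrt N\ga^{-N}\Ga_N\ge
\frac{\exp\int\ln f_0^2\,d\sigma}{4\|f_0\|^2}.
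\]
Let $f_0$ run through the Taylor polynomials of $f(tz)$, $t<1$, and then let
$t\to1$, using Fatou's lemma. We obtain
\[
\liminf_{N\to\infty}\sqrt N\ga^{-N}\Ga_N\ge e^M/4. \tag{2.4}
\]

We now show that this value is reached by the measure
\[
d\mu=\frac{d\w_i}{W},\qquad
W(x):=\begin{cases}f(x)^2,&|x|<1,\\ x^{2N}f(1/x)^2,&|x|>1.\end{cases}
\tag{2.5}
\]
With $p^*(x):=x^Np(1/x)$ we have
\[
\int p^2d\mu=\frac12\int\frac{p^2}{f^2}\,d\sigma
+\frac12\int\frac{(p^*)^2}{f^2}\,d\sigma .
\]
Write $p=p_1+x^np_2$, where $n=\lceil N/2\rceil$ and $\deg p_1<n$. By (2.3) and
Hilbert's inequality $\int_{-1}^1p_2^2\,dx\le\pi\|p_2\|^2$,
\[
\Big(\int\frac{p^2}{f^2}\,d\sigma\Big)^{1/2}\le\|p_1\|+\ep_N\|p\|,\qquad
\ep_N^2:=2\sup_{|x|<1}\frac{|x|^N}{f(x)^2},
\]
and $\ep_N\to0$ by (2.2). The same holds for $p^*$, whose lower part involves a
disjoint set of the coefficients of $p$. Therefore
\[
\La_N\le\tfrac12+o(1). \tag{2.6}
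\]

To estimate $k_N$, let $E$ be the outer function in the upper half plane with
$|E|^2=W$ on the real line. By (2.2), $p/E$ is bounded, so
$p(z)/E(z)=\int(p/E)\,d\w_z$. If $p$ is real, then for a suitable real $\al$,
\[
\Big|\frac{p(z)}{E(z)}\Big|=\int\frac{p}{\sqrt W}\cos(\al-\arg E)\,d\w_z .
\]
Since $d\w_z/d\w_i\le(1+|\cos\theta|)/\sin\theta$, the Schwarz inequality gives
\[
k_N(z)\le\frac{|E(z)|^2}2\cdot\frac{1+|\cos\theta|}{\sin\theta}
\Big(1+\Big|\int e^{2i\arg E}d\w_z\Big|\Big). \tag{2.7}
\]
On the real line $\arg E=N\chi+\chi_0$, where $\chi_0$ is independent of $N$
and $\chi$ is conjugate to $\ln^+|x|$. The derivative
$\chi'(x)=-(\pi x)^{-1}\ln|(1+x)/(1-x)|$ is negative. By the Riemann--Lebesgue
lemma the last integral in (2.7) tends to zero, uniformly for $z$ near $i$.

Also $|E(z)|^2=e^{2Ng(\theta)}d(\theta)$, where $d$ is continuous on $(0,\pi)$
and independent of $N$, and $d(\pi/2)=e^M$. By (2.2),
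$W\max(1,|x|)^{-2N}\le(1+x^2)/|1-x^2|$, whence
$d(\theta)\le|z+i|^2/|1-z^2|\le2/\sin\theta$. Thus $k_N\le4N^4e^{2Ng}$ on the
upper half of the range in (1.9), and only neighbourhoods of $\pm i$ matter.
They contribute equally, so (1.9), (2.1) and (2.7) yield
\[
\frac1{\la_N}\le(1+o(1))\frac{e^M\ga^N}{2\sqrt N}. \tag{2.8}
\]
Together, (2.4), (2.6) and (2.8) show that $\Ga_N\simeq e^M\ga^N/(4\sqrt N)$.

It remains to evaluate $M$. The substitution $\cos\phi=\tanh t$ gives
\[
M=\frac4{\pi^2}\int_0^\infty\frac t{\sinh t}
\Big(\ln\frac2\pi+\ln t+\ln\coth t\Big)dt .
\]
The first term contributes $\ln(2/\pi)$. The second contributes the logarithmic
derivative at $s=2$ of
$\int_0^\infty t^{s-1}dt/\sinh t=2(1-2^{-s})\Ga(s)\ze(s)$. If $\ga_E$ is
Euler's constant, then $\Ga'(2)=1-\ga_E$ and
$\ze'(2)/\ze(2)=\ga_E+\ln2\pi-12\ln{\cal A}$. So this derivative is
$\frac13\ln2+1+\ln2\pi-12\ln{\cal A}$. As $2|\cos\phi|=|1+e^{2i\phi}|$, the
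third term contributes
\[
-\int b\ln|\cos\phi|\,dm=\ln2-\int\ln(1+x^2)\,d\sigma=\frac{4G}\pi-\ln2,
\]
where we used $\int_0^1\ln(1+x^2)\,dx/(1+x^2)=\frac\pi2\ln2-G$. Hence
$e^M=2^{4/3}e\,{\cal A}^{-12}\ga$, and we arrive at (1.4):
\[
\Ga_N\simeq2^{-2/3}e\,{\cal A}^{-12}\,\frac{\ga^{N+1}}{\sqrt N}.
\]

\head{3. The weight $\sum_j\delta(x-x_j)$.}

For unit masses an orthonormal basis is given by the Lagrange polynomials
\[
\ell_j(z)=\frac{\Om(z)}{(z-x_j)\Om'(x_j)},\qquad\Om(z):=\prod_{j=0}^N(z-x_j).
\]
Their coefficients form the rows of $V^{-1}$. Let $\|\ell_j\|_1$ be the sum of
the moduli of these coefficients. Since $\sum_j|x_j|^k$ is convex in $k$,
\[
\|V\|_\infty=\max\Big(N+1,\sum_j|x_j|^N\Big),\qquad
\|V^{-1}\|_\infty=\max_j\|\ell_j\|_1. \tag{3.1}
\]
Let $u=u(z):=z-\sqrt{z^2-1}$, with $|u|\le1$, and $R:=(1+u)/(1-u)$. For real
$s_+$ and $s_-$ put
\[
\Phi_N(z):=u^{-N}\exp\Big[-\frac12\Big(s_+R+\frac{s_-}R\Big)\Big],\qquad
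s:=\frac{s_++s_-}2,\quad\tau:=\frac{s_+-s_-}2 .
\]
At $z=i$ we have $u=-iq$ and $R=e^{-i\pi/4}$, so
\[
\Phi_N(i)=(i\rho)^N\exp\big[(-s+i\tau)/\sqrt2\big]. \tag{3.2}
\]
As usual, $T_n$ and $U_n$ are the Chebyshev polynomials.

\medskip
{\it A family of nodes.} The upper bounds will come from polynomials of
Bernstein--Szeg\H{o} type. Fix an even real polynomial $D(u)=\sum d_ku^k$ with
$D(0)>0$ and no zeros in $|u|\le1$, and let
\[
\Om_0(z):=(z^2-1)\sum_kd_kU_{N-k-1}(z)
=\frac{\sqrt{z^2-1}}2\big[u^{-N}D(u)-u^ND(1/u)\big].
\]
Then $\Om_0(\cos\theta)=-\sin\theta\,|D(e^{i\theta})|
\sin(N\theta-\arg D(e^{i\theta}))$. So for large $N$ the polynomial $\Om_0$ has
$N+1$ symmetric zeros $y_j=\cos\theta_j$, and
\[
\theta_j=\frac{j\pi}N\big(1+O(N^{-1})\big),\qquad
|\Om_0'(y_j)|=N|D(e^{i\theta_j})|\big(1+O(N^{-1})\big), \tag{3.3}
\]
except that the derivative is twice as large at $y_j=\pm1$. We take
\[
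x_j=ay_j,\qquad a=1+s/N,\qquad s=O(\ln N). \tag{3.4}
\]
Dilated Chebyshev nodes were used for upper bounds by Li \cite{Li}, and the
dilation is the source of the irrational power in (1.6). With $s_+=s_-=s$,
\[
\Om_0(z/a)\simeq\tfrac12\sqrt{z^2-1}\,\Phi_N(z)D(u) \tag{3.5}
\]
locally uniformly off $[-1,1]$. The inequality $\cos\theta\le e^{-\theta^2/2}$
on $[0,\pi/2]$ gives, uniformly in $n\ge1$,
\[
\sum_{x_j>0}x_j^n\le e^{ns/N}\Big(1+\frac{N+O(1)}{\sqrt{2\pi n}}\Big).
\tag{3.6}
\]
By Markov's inequality $|\Om_0'|\le CN^2$ on $[-1,1]$, so $|\ell_j|\le CN$ on
$[-a,a]$. Bernstein's lemma then gives
\[
|\ell_j(z)|\le CN|u(z/a)|^{-N}\qquad\hbox{for all }z. \tag{3.7}
\]
On the unit circle $|u|^{-1}\le\rho$, with equality only at $\pm i$. So these
nodes satisfy
\[
\kappa_\infty(V)\le N^C\rho^N. \tag{3.8}
\]
The numbers $\kappa_2$ and $\kappa_\infty$ differ by a factor of at most $N+1$.
In proving lower bounds we may therefore assume (3.8). For the rest of this
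section the nodes are arbitrary, subject only to (3.8).

\medskip
{\it Distribution of the nodes.} Let $a=\max|x_j|$. Interpolating $T_N(z/a)$ at
the nodes gives $a^N|T_N(i/a)|\le(N+1)\kappa_\infty(V)$. The left side is a
polynomial in $a$ with non-negative coefficients, and for $a$ near 1 it is
asymptotic to $\frac12(1+\sqrt{1+a^2})^N$. Hence
\[
\max|x_j|\le1+CN^{-1}\ln N. \tag{3.9}
\]
Let $\sigma_0$ be a weak limit of the normalised counting measures of the
nodes, and $U(z):=\int\ln|z-x|\,d\sigma_0(x)$. From
$|\ell_j(i)|\le N^C\rho^N$ we get
\[
N^{-1}\ln|\Om'(x_j)|\ge U(i)-\ln\rho-o(1).
\]
Let $x_j$ tend to a point of the support of $\sigma_0$, and truncate the
logarithm from below. This shows that $U\ge U(i)-\ln\rho$ on the support. A
lower bound for such a potential on the support holds in the whole plane
\cite[Theorem 3.1.4]{Ra}. So $U+\ln|u|$, which is harmonic off $[-1,1]$ and at
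infinity, attains its minimum at $i$ and is constant. It follows that
$\sigma_0$ is the arcsine measure. Thus for every continuous $\psi$,
\[
\frac1N\sum_j\psi(x_j)\to\int\psi(\cos\theta)\,dm. \tag{3.10}
\]

\medskip
{\it The effective end points.} A displacement of the end points by $1/N$
changes the constants we are seeking, and (3.9) and (3.10) are too coarse to
detect it. Put $L:=\ln^2N$ and $\ze_j^\pm:=N(\pm x_j-1)$, and define
\[
S_\pm(\xi):=\xi+\sqrt{\frac8N}\sum_{\ze_j^\pm>\xi}\sqrt{\ze_j^\pm-\xi},\qquad
s_\pm:=\min_{\xi\ge-L}S_\pm(\xi). \tag{3.11}
\]
By (3.9), $-L\le s_\pm\le C\ln N$. We use these values in $\Phi_N$.

We claim that for every $F$ analytic on $|u|\le1$ there are polynomials $p$ of
degree at most $N$, real if $F$ has real coefficients, with the following two
properties. First,
\[
p(z)=\tfrac12\Phi_N(z)\big(F(u)+o(1)\big) \tag{3.12}
\]
locally uniformly off $[-1,1]$. Second, for $n=1,2$ and continuous $\psi\ge0$,
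\[
\frac1N\sum_j|p(x_j)|^n\psi(x_j)\le
\int\Big(\frac{|F(e^{i\theta})|+|F(e^{-i\theta})|}2\Big)^n
\psi(\cos\theta)\,dm+o(1). \tag{3.13}
\]
We shall cut the line at two points and neutralise the nodes beyond them by
factors which vanish there. The use of such factors is familiar from the theory
of conjugate gradients \cite{BK}. The functions $S_\pm$ measure their cost.

To choose a cut, drop the signs $\pm$, put $\eta:=L^{-2}$, and let $\xi_0$
minimise $S(\xi)-2\eta\xi$ over $\xi\ge-L$. This point and the minimiser of $S$
are both $O(L)$, so $S(\xi_0)\le\min S+O(1/L)$. The function $S$ is absolutely
continuous, $S'\le1$, and $S(\xi_0+\eta)-S(\xi_0)\ge2\eta^2$. Hence $S'\ge\eta$
on a subset of $[\xi_0,\xi_0+\eta]$ of measure at least $\eta^2$.

Since $S(\xi_0)-\xi_0=O(L)$, only $O(L^3\sqrt N)$ of the $\ze_j$ exceed
$\xi_0+\eta^2/2$. Remove the interval $[\xi_0,\xi_0+\eta^2/2]$, and the
intervals $[\ze_j-N^{-3/5},\ze_j]$ for these $j$. For large $N$ the measure
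removed is less than $\eta^2$. We thus find points $\xi_\pm=O(L)$ with
\[
S_\pm(\xi_\pm)=s_\pm+o(1),\qquad S_\pm'(\xi_\pm)\ge\eta,\qquad
\ze_j^\pm\notin[\xi_\pm,\xi_\pm+N^{-3/5}]. \tag{3.14}
\]

Let $y(z)$ be the increasing affine map of $[-1-\xi_-/N,\,1+\xi_+/N]$ onto
$[-1,1]$, and let $J_\pm:=\{j:\ze_j^\pm>\xi_\pm\}$. For $j\in J_\pm$ put
\[
e_j:=\sqrt{\frac{|y(x_j)|-1}{|y(x_j)|+1}}
=\sqrt{\frac{\ze_j^\pm-\xi_\pm}{2N}}\,\big(1+O(L/N)\big).
\]
Then $cN^{-4/5}\le e_j\le C\sqrt{L/N}$, and (3.11) and (3.14) give
\[
\sum_{J_\pm}e_j=\frac{s_\pm-\xi_\pm}4+o(1),\qquad
\sum_{J_\pm}\frac1{e_j}\le N(1-\eta)+O(L). \tag{3.15}
\]
By Cauchy's inequality $J_\pm$ has $O(\sqrt{NL})$ elements. Consider the
Blaschke product
\[
B(u):=\prod_{J_+}\frac{1-e_jR}{1+e_jR}\ \prod_{J_-}\frac{1-e_j/R}{1+e_j/R},
\qquad R=\frac{1+u}{1-u}.
\]
Its factors are $(t_j\mp u)/(1\mp t_ju)$ with $t_j=(1-e_j)/(1+e_j)$, and it
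vanishes at $u(y(x_j))$ for $j\in J_\pm$.

Let $\delta:=N^{-9/10}$. On the circle $|u|=e^\delta$, a factor with
$j\in J_\pm$ is largest at $u=\pm e^\delta$, where the logarithm of its modulus
is $(\delta/e_j)(1+O(N^{-1/5}))$. On the half circle $\pm{\rm Re}\,u\le0$ this
logarithm is $O(\delta e_j)$. By (3.15), therefore,
$|B|\le\exp[\delta N(1-\eta/2)]$ on $|u|=e^\delta$ for large $N$. If
$FB=\sum c_ku^k$, Cauchy's estimate gives
\[
\sum_{k>N}|c_k|\le C\delta^{-1}e^{-\delta N\eta/2}\to0 .
\]
Now define $p(z):=\sum_{k\le N}c_kT_{N-k}(y(z))$. With $v:=u(y(z))$ we have,
uniformly in $z$,
\[
2p(z)=v^{-N}F(v)B(v)+\sum_{k\le N}c_kv^{N-k}+o(1). \tag{3.16}
\]
The sum on the right has modulus $|F(\bar v)|+o(1)$ for $|v|=1$, and so is
bounded for $|v|\le1$. At the $o(N)$ nodes with $j\in J_\pm$ we have $B(v)=0$,
so $p$ is bounded there. At all other nodes $|v|=|B(v)|=1$. Hence (3.13)
follows from (3.10). On compact sets disjoint from $[-1,1]$,
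\begin{align*}
v^{-N}&=u^{-N}\exp\big[-\tfrac12(\xi_+R+\xi_-/R)+o(1)\big],\\
B(v)&=\exp\Big[-2R\sum_{J_+}e_j-\frac2R\sum_{J_-}e_j+o(1)\Big].
\end{align*}
With (3.15) and (3.16) this gives (3.12), and the claim is proved.

Take $F=1$ and interpolate $p$ at the nodes. This gives
$|\Phi_N(i)|\le N^C\rho^N$, so $s\ge-C\ln N$, and hence $s_\pm=O(\ln N)$.

The same numbers bound the high moments from below. By (3.11),
$S_\pm(\xi)-\xi\ge\max(s_\pm-\xi,0)$ for $\xi\ge-L$. Multiply by $e^{t\xi}$,
where $\ep\le t\le2$ with $\ep>0$ fixed, and integrate over $\xi\ge-L$. Since
$s_\pm+L\to\infty$,
\[
\sqrt{\frac{2\pi}N}\;t^{-3/2}\sum_{\ze_j^\pm>-L}e^{t\ze_j^\pm}
\ge(1-o(1))\,t^{-2}e^{ts_\pm}.
\]
In this sum $e^{t\ze_j^\pm}\simeq|x_j|^{tN}$ uniformly. Therefore
\[
\sum_{\pm x_j>0}|x_j|^n\ge(1-o(1))\frac{Ne^{ns_\pm/N}}{\sqrt{2\pi n}},
\qquad\ep N\le n\le2N. \tag{3.17}
\]
This is the counterpart of (3.6) for arbitrary nodes.

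\head{4. $r=2$.}

The second derivative of $-\ln|u(e^{i\theta})|$ at $\theta=\pm\pi/2$ is
$-2^{-3/2}$. If $I$ is the union of two short fixed arcs about $\pm i$,
Laplace's method gives, for $s_\pm=O(\ln N)$,
\[
Z_N:=\int_I|\Phi_N|^2dm\simeq\frac{2^{3/4}}{\sqrt{\pi N}}\,
\rho^{2N}e^{-\sqrt2s}. \tag{4.1}
\]
Take any nodes satisfying (3.8), and let $F(u)=1/(1+q^2u^2)$. Then
\[
F(\pm iq)=\int|F|^2dm=\frac1{1-q^4}=\frac{\rho^2}{4\sqrt2},\qquad
|F(e^{i\theta})|^{-2}=4q^2(1+\cos^2\theta). \tag{4.2}
\]
Inserting the polynomial of (3.12) and (3.13) in (1.7), we find
\[
\frac1{\la_N}\ge\frac{(1-o(1))Z_N}{4N(1-q^4)}
\simeq\frac{2^{-15/4}}{\sqrt\pi}\,N^{-3/2}\rho^{2N+2}e^{-\sqrt2s}. \tag{4.3}
\]

After a reflection we may suppose that $s_+\ge s$. As a quadratic form, $H$
dominates the Hankel matrix of the positive nodes, whose entries are
non-negative and obey (3.17). Test this form on the indicator vectors of
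$N/4\le k\le N/2$ and of $3N/4\le k\le N$. We get $\La_N\ge cN^{3/2}e^s$ for
$s\le0$, and $\La_N\ge cN^{3/2}e^{3s/2}$ for $s\ge0$. Since $1<\sqrt2<3/2$,
(4.3) shows that $\kappa_2(V)/\rho^N\to\infty$ if $|s|\to\infty$. The same test
shows that $e^{-\sqrt2s}\|K_s\|\to\infty$, so the minimum in (1.5) exists.

We may therefore pass to a subsequence on which $s$ converges. Test the form on
the vector $(\psi(k/N))$, where $\psi\ge0$ is continuous and vanishes near 0.
Such $\psi$ suffice to approach $\|K_s\|$, because the kernel is positive. By
(3.17),
\[
\La_N\ge(1-o(1))\frac{N^{3/2}}{\sqrt{2\pi}}\|K_s\|. \tag{4.4}
\]

Both estimates are sharp for the nodes (3.4) with $s$ fixed. These nodes are
symmetric, so $H$ splits into two blocks, of even and of odd indices. By (3.6),
apart from a matrix of norm $O(N)$, the entries of each block are non-negative
and at most
\[
(1+o(1))\frac{N^{3/2}}{\sqrt{2\pi}}\cdot\frac2N\,
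\frac{e^{s(k+l)/N}}{\sqrt{(k+l)/N}},\qquad k+l>0 .
\]
This is a multiple of the discretisation of $K_s$ with step $2/N$, which
converges in Hilbert--Schmidt norm by dominated convergence. So (4.4) holds
with the inequality reversed and $1+o(1)$ in place of $1-o(1)$.

For $\la_N$ we use (1.8) and (1.9) with $P_j=\ell_j$. By (3.7) only $I$
contributes. By (3.3) and (3.5), $Nk_N/|\Phi_N|^2$ converges uniformly on $I$
to a continuous function. Now ${\rm Im}\,(i-y)^{-2}$ is odd in $y$, and
${\rm Re}\,(i-y)^{-2}=-(1-y^2)/(1+y^2)^2$. Hence the value of this function at
$\pm i$ is
\[
\frac{|D(iq)|^2}2\int\frac{dm}{(1+\cos^2\theta)^2|D(e^{i\theta})|^2}.
\]
Let $D$ run through the Taylor polynomials of $F$. By (4.2) and
$\int dm/(1+\cos^2\theta)=1/\sqrt2$, this value tends to
\[
\frac{\sqrt2\,q^2}{(1-q^4)^2}=\frac1{4(1-q^4)},
\]
which is the constant in (4.3). Since $\kappa_2(V)^2=\La_N/\la_N$, we have
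proved (1.5):
\[
\big(\Ga_N^{(2)}\big)^2\simeq\frac{2^{-17/4}}\pi\,\rho^{2N+2}
\min_se^{-\sqrt2s}\|K_s\|.
\]

\head{5. $r=\infty$.}

Let $h(\phi):=\ln(|\cos\phi|+|\sin\phi|)$, an even function of period $\pi/2$,
and put
\[
w_\al(x):=\frac{e^{h(\al-\arctan x)}}{\sqrt{1+x^2}},\qquad
d\nu(x):=\frac{\sqrt2\,dx}{\pi(1+x^2)\sqrt{1-x^2}}.
\]
Here $\nu$ is a probability measure on $(-1,1)$, and $w_0=(1+|x|)/(1+x^2)$. Let
$D_\al$ be the outer function with $|D_\al(e^{i\theta})|=w_\al(\cos\theta)$ and
$D_\al(0)>0$. Since $\ln w_\al$ is Lipschitz, $D_\al$ is continuous and has no
zeros on the closed disc. The symmetrised Herglotz kernel satisfies
\[
\frac{1-u^2}{1-2ux+u^2}=\frac{\sqrt2\,(1-ix)}{1+x^2}\qquad\hbox{at }u=-iq,
\tag{5.1}
\]
so $\ln D_\al(-iq)=\int(1-ix)\ln w_\al\,d\nu$. The right side of (1.6) is
therefore
\[
\Theta_N:=\frac{\rho^N}{\sqrt2}\Big(\frac2{\pi N}\Big)^{\sqrt2/4}D_0(-iq).
\]

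For symmetric nodes and $x_j\ne0$, the polynomial $\Om(z)/(z^2-x_j^2)$ is even
or odd, with coefficients of alternating sign. This gives Gautschi's formula
\cite{Ga1},
\[
\|\ell_j\|_1=w_0(x_j)\,|\Om(i)/\Om'(x_j)|,
\]
which also holds for $x_j=0$. Take the nodes (3.4), with $e^s=\sqrt{\pi N/2}$
and with $D$ uniformly within $\ep$ of the even function $D_0$. By (3.1) and
(3.6), $\|V\|_\infty\simeq N$. By (3.2), (3.3) and (3.5),
\[
\max_j\|\ell_j\|_1\le\big(1+O(\ep)+o(1)\big)
\frac{\rho^Ne^{-s/\sqrt2}D_0(-iq)}{\sqrt2\,N}.
\]
As $\ep$ is arbitrary,
\[
\Ga_N^{(\infty)}\le(1+o(1))\Theta_N. \tag{5.2}
\]

For the converse we cannot assume symmetry, and the argument of $\Om(i)$ must
be taken into account. Consider any nodes with $\kappa_\infty(V)\le2\Theta_N$.
Passing to a subsequence, we may suppose that $\arg\Om(i)$ converges modulo
$\pi/2$ to some $\al\in[-\pi/4,\pi/4]$. Since
$\|\ell_j\|_1\ge|{\rm Re}\,\ell_j(i)|+|{\rm Im}\,\ell_j(i)|$ and
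$\arg(i-x)=\pi/2+\arctan x$, we have, uniformly in $j$,
\[
\frac1{|\Om'(x_j)|}\le(1+o(1))\frac{\|V^{-1}\|_\infty}{|\Om(i)|\,w_\al(x_j)}.
\tag{5.3}
\]
Define
\[
\Psi_N(z):=\frac{2N\|V^{-1}\|_\infty}{|\Om(i)|}\cdot
\frac{\Om(z)}{\sqrt{z^2-1}\,\Phi_N(z)D_\al(u)}.
\]
As a function of $u$, this is analytic and free of zeros in discs which exhaust
$|u|<1$, and it is positive for real $u$. We show that
\[
|\Psi_N|\ge1-o(1)\qquad\hbox{locally uniformly in }|u|<1. \tag{5.4}
\]

Fix $z\notin[-1,1]$, and put $\beta=u(z)$ and
\[
F(u)=D_\al(u)\frac{1-\beta u}{1-\bar\beta u}.
\]
Although $F$ is only continuous on the closed disc, we may apply (3.12) and
(3.13) to $F(tu)$ and let $t\to1$ afterwards. Use them, with (5.3), in the
formula $p(z)=\sum p(x_j)\ell_j(z)$. The result is
\[
\frac{|F(\beta)|}{|\sqrt{z^2-1}\,D_\al(\beta)|}\le(1+o(1))\,|\Psi_N(z)|
\int\frac{|F(e^{i\theta})|\,dm}{|z-\cos\theta|\,w_\al(\cos\theta)}.
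\]
Now $\sqrt{z^2-1}=(1-\beta^2)/(2\beta)$, and
$|z-\cos\theta|=|1-\beta e^{i\theta}||1-\bar\beta e^{i\theta}|/(2|\beta|)$. So
the left side and the integral both equal $2|\beta|/(1-|\beta|^2)$, and
$|\Psi_N(z)|\ge1-o(1)$. The same $F$ serves for any sequence of points tending
to $z$, which makes the bound locally uniform. The minimum principle extends it
to a neighbourhood of $u=0$, and (5.4) follows.

Write $X+iY$ for the value at $z=i$ of the branch of $\ln\Psi_N$ which is real
for real $u$, and let
\[
A_0(\al):=\int h(\al-\arctan x)\,d\nu,\qquad
A_1(\al):=\int x\,h(\al-\arctan x)\,d\nu.
\]
From (3.2) and the definition of $\Psi_N$,
\begin{align}
N\|V^{-1}\|_\infty&=\frac{\rho^N}{\sqrt2}\,D_0(-iq)
\exp\Big[X-\frac s{\sqrt2}+A_0(\al)-A_0(0)\Big],\tag{5.5}\\
Y+\tau/\sqrt2&\equiv\al+A_1(\al)+o(1)\pmod{\pi/2}.\tag{5.6}
\end{align}
By (3.1), (3.17) and the inequality $\max(1,t)\ge t^{1/\sqrt2}$,
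\[
\|V\|_\infty\ge(1-o(1))\,N\Big(\sqrt{\frac2{\pi N}}\,e^s\cosh\tau
\Big)^{1/\sqrt2}.
\]
On multiplying by (5.5), $s$ cancels:
\[
\ln\frac{\kappa_\infty(V)}{\Theta_N}\ge X+\frac{\ln\cosh\tau}{\sqrt2}
+A_0(\al)-A_0(0)-o(1). \tag{5.7}
\]
As $X\ge-o(1)$, both $X$ and $\tau$ are bounded. By (5.4) and Harnack's
inequality, a further subsequence of $\ln\Psi_N$ converges locally uniformly.
The limit has non-negative real part and is real for real $u$. It is therefore
the integral of the kernel in (5.1) against a non-negative measure on $[-1,1]$.
Since $|x|\le1$, this gives $|Y|\le X+o(1)$.

The function $2^{-1/2}\ln\cosh(\sqrt2\,t)$ has slope at most 1 in modulus. So
(5.6) and (5.7) imply
\[
\ln\frac{\kappa_\infty(V)}{\Theta_N}\ge\frac{\ln\cosh(\sqrt2\Delta)}{\sqrt2}
+A_0(\al)-A_0(0)-o(1), \tag{5.8}
\]
where $\Delta$ is the distance from $\al+A_1(\al)$ to $\frac\pi2\mathbb Z$. It
remains to see that the first term outweighs any decrease in $A_0$. Since $A_0$
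is even and $A_1$ is odd, we take $0\le\al\le\pi/4$.

In the variable $\phi=\arctan x$ we have $d\nu\ge(\sqrt2/\pi)\,d\phi$ on
$[-\pi/4,\pi/4]$, which is a full period of $h$. This uniform part contributes
nothing to $A_0(\al)-A_0(0)$. The remainder is even and has mass $1-1/\sqrt2$.
As $h''\ge-2$ in the sense of distributions,
$h(\phi+\al)+h(\phi-\al)-2h(\phi)\ge-2\al^2$. Thus
\[
A_0(\al)-A_0(0)\ge-(1-1/\sqrt2)\,\al^2. \tag{5.9}
\]

Next, $h(\phi)$ equals $\ln\sqrt2$ plus the logarithm of the cosine of the
distance from $\phi$ to $\frac\pi4+\frac\pi2\mathbb Z$. For $0<x\le1$ put
$\psi=\pi/4-\phi$, so that $\tan\psi=(1-x)/(1+x)$. The distance is $|\psi-\al|$
at $\phi+\al$, and lies between $|\psi-\al|$ and $\psi+\al$ at $\phi-\al$.
Hence
\[
0\le h(\phi+\al)-h(\phi-\al)\le2\,{\rm artanh}(\tan\psi\tan\al)
\le\tan\al\,\ln\frac1x .
\]
Symmetrising the integral $A_1$ and using $x\ln(1/x)\le1/e$, we get
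\[
|A_1(\al)|\le\frac{\tan\al}{2e}\le\frac{2\al}{\pi e}\le\frac\al4 .
\]
So $\Delta\ge3\al/4$. Since $\ln\cosh t\ge t^2/2-t^4/12$ and $\al\le\pi/4$,
\[
\frac{\ln\cosh(\sqrt2\Delta)}{\sqrt2}\ge
\frac{9\al^2}{16\sqrt2}\Big(1-\frac{3\al^2}{16}\Big)\ge\frac{\al^2}3.
\tag{5.10}
\]
Because $1/3>1-1/\sqrt2$, (5.8)--(5.10) give
$\kappa_\infty(V)\ge(1-o(1))\Theta_N$. The argument applies within every
subsequence, so with (5.2) we have proved (1.6):
\[
\Ga_N^{(\infty)}\simeq\Theta_N .
\]
The nodes used for (5.2) are symmetric. Gautschi's restriction to symmetric
nodes therefore costs only a factor $1+o(1)$. Whether the exact minimiser is
symmetric for each $N$ is not decided here.

\head{6. Numerical Results}

None of the proofs depends on this section. In decimals, (1.4) and (1.6) read
\[
\Ga_N\approx0.2778\,\frac{\ga^N}{\sqrt N},\qquad
\Ga_N^{(\infty)}\approx0.67\,N^{-\sqrt2/4}\rho^N,
\]
the integral in (1.6) having been evaluated by Simpson's rule.

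For small $N$, formula (1.4) can be compared with explicit matrices. As
functions of $H$, $\La_N$ is convex and $\la_N$ is concave. By averaging we may
therefore assume that the odd moments vanish and that $\mu_k=\mu_{2N-k}$. For
$N=2$ and $N=3$ one parameter remains. The best even moments are $(2,1,2)$ and
$(3,1,1,3)$, which give $\Ga_2=3$ and $\Ga_3=3+2\sqrt2$. For $N=4$ and $N=5$
the even moments $(6,1.4,1,1.4,6)$ and $(7,1.6,1,1,1.6,7)$ give upper bounds.
These values are set beside (1.3) and (1.4) in table 1.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$N$ & Lower bound (1.3) & Formula (1.4) & $\Ga_N$ & Upper bound (1.3)\\ \hline
2 & 0.21 & 2.02 & 3 & 16.5\\ \hline
3 & 0.52 & 5.30 & 5.83 & 53.1\\ \hline
4 & 1.33 & 14.7 & $\le19.0$ & 170\\ \hline
5 & 3.55 & 42.3 & $\le45.3$ & 547\\ \hline
\end{tabular}
\end{center}
\caption{The least condition number of a positive definite Hankel matrix of
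order $N+1$.}
\end{table}

\end{document}
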